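\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\he}{\widehat{\eta}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hl}{\widehat{\lambda}_z}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Gt}{\mathcal{G}^{\mathrm t}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\dd}{\mathrm{d}}

\title{Gibbs Measures on Marked Configuration Spaces:\\
A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a gas of particles in $\mathbb{R}^d$ which carry unbounded spins in $\mathbb{R}^m$ and interact through positional and spin-spin pair potentials of finite range. Conache, Daletskii, Kondratiev and Pasurek proved that tempered Gibbs measures of this system exist, obey a uniform exponential moment bound, and are unique at small activity. We give a short self-contained proof under the same assumptions. All three statements follow from one moment estimate, obtained by enlarging a set of cubes until its weight stops growing geometrically. The Dobrushin--Pechersky criterion is replaced by a count of paths.

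\medskip\noindent
\emph{Keywords:} Gibbs measures, marked configuration spaces, unbounded spins, superstability estimates, disagreement percolation.

\noindent\emph{MSC:} 82B21, 60G55, 82B43.
\end{abstract}

\section{Introduction}

This paper concerns the equilibrium states of a continuum gas with internal degrees of freedom. The particles form a locally finite subset $\gamma$ of $X=\mathbb{R}^d$, and the particle at $x$ has a spin $\sigma_x\in S=\mathbb{R}^m$ with a priori law $\chi$. The energy of a pair has two parts:

(i) a positional part $\Phi(x,y)$, which may be singular or have a hard core;

(ii) a spin part $W_{xy}(\sigma_x,\sigma_y)$, which may tend to $-\infty$ polynomially in the spins.

\noindent
Thus the energy needed to insert a particle has in general no lower bound, since its neighbours may be numerous or have large spins. The two basic questions about the set $\Gt$ of tempered Gibbs measures are:
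\begin{itemize}
\item[(\textbf{E})] \emph{Existence}: does $\Gt$ have an element at every activity $z$?
\item[(\textbf{U})] \emph{Uniqueness}: does it have only one when $z$ is small?
\end{itemize}

Conache, Daletskii, Kondratiev and Pasurek \cite{CDKP} answered both affirmatively under assumptions (A1)--(A6) below. For (E) they follow the method of \cite{KPR}: a one-cube bound is turned into a system of inequalities between exponential moments, this system is solved in a weighted norm, and local equicontinuity is deduced by truncation. For (U) they estimate the total variation distance between one-cube states and invoke the Dobrushin--Pechersky criterion \cite{DoP}. That criterion is itself a substantial theorem, whose complete proof by iterated reconstruction of couplings is the subject of \cite{CKKP}.

We prove the same theorems from the single inequality
\begin{equation}\label{intro}
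\int e^{G_K}\,\dd\mu\le 4e^{az|K|}.
\end{equation}
Here $K$ is an arbitrary finite set of unit cubes, $G_K$ is a weight measuring the particle numbers and spins in these cubes, and $a$ does not depend on $z$. For one cube, (\ref{intro}) is the a priori estimate of \cite{CDKP}. For the boundary of a box, it shows that finite-volume states have uniformly bounded local densities, which gives (E). For a path of cubes, it shows that at small $z$ the occupied cubes do not percolate, which gives (U).

Two classical ideas are used. The first, due to Ruelle \cite{Ru70} and carried over to lattice spins by Lebowitz and Presutti \cite{LP}, is to apply the equilibrium equations in a configuration-dependent volume whose contents outweigh its surroundings. See \cite{PV} for recent estimates of this family on general graphs. The second, due to van den Berg \cite{vdB} (see also \cite{vdBS}), is to exchange two independent samples on a finite cluster. Our contribution is an elementary stopping rule that yields (\ref{intro}) for sets of any shape, and the observation that this bound suffices for the exchange argument.

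Percolation proofs of uniqueness for continuum systems usually rest on domination by a Poisson process; see \cite[Section 2.7]{Der} and \cite{HTH,BL}. The dynamical proof in \cite{BGP} assumes local stability. Neither property is assumed here. Unbounded marks have also been treated, under different hypotheses, by the entropy method \cite{RZ} and by cluster expansions together with the Kirkwood--Salsburg equations \cite{Zass}.

Section \ref{sec-model} describes the model and states the results. Section \ref{sec-moment} establishes (\ref{intro}). Existence is proved in Section \ref{sec-exist} and uniqueness in Section \ref{sec-uniq}. Two elementary energy estimates are verified in Section \ref{sec-aux}.

\section{The model and main results}\label{sec-model}

\subsection{Marked configuration spaces}

Let $\hG$ be the space of marked configurations $\hg=\{(x,\sigma_x):x\in\gamma\}$, where $\gamma\subset X$ is locally finite and $\sigma_x\in S$. It carries the $\sigma$-algebra generated by the counting variables. We write $N(\gamma)$ for the number of points of $\gamma$. For a Borel set $\Lambda\subset X$, we write $\gamma_\Lambda$ and $\hg_\Lambda$ for the parts located in $\Lambda$, and $\hG_\Lambda$ for the standard Borel space of configurations located in $\Lambda$.

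Fix a probability measure $\chi$ on $S$ and an activity $z>0$. For bounded $\Lambda$, the Lebesgue--Poisson measure on $\hG_\Lambda$ is given by
\[
\int f\,\dd\hl=f(\emptyset)+\sum_{j\ge1}\frac{z^j}{j!}\int_{(\Lambda\times S)^j}
f\bigl(\{(x_i,s_i)\}_{i\le j}\bigr)\prod_{i\le j}\dd x_i\,\chi(\dd s_i).
\]
It factorizes over disjoint sets, and for measurable $\varphi\ge0$
\begin{equation}\label{poisson}
\int_{\hG_\Lambda}\prod_{x\in\gamma}\varphi(\sigma_x)\,\hl(\dd\hg)
=\exp\Bigl\{z\,\mathrm{vol}(\Lambda)\int_S\varphi\,\dd\chi\Bigr\}.
\end{equation}

\subsection{The model}

The potentials $\Phi(x,y)\in\mathbb{R}\cup\{+\infty\}$ and $W_{xy}(s,t)\in\mathbb{R}$ are measurable and symmetric. For a bounded Borel set $\Lambda$ put
\[
H_\Lambda(\hg)=\sum_{\{x,y\}\subset\gamma,\ \{x,y\}\cap\Lambda\ne\emptyset}
\bigl[\Phi(x,y)+W_{xy}(\sigma_x,\sigma_y)\bigr].
\]
The specification kernels $\Pi_\Lambda$ are defined by
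\[
\int f(\hg)\,\Pi_\Lambda(\dd\hg\,|\,\he)=\frac1{Z_\Lambda(\he)}\int_{\hG_\Lambda}
\bigl(fe^{-H_\Lambda}\bigr)(\hg_\Lambda\cup\he_{\Lambda^c})\,\hl(\dd\hg_\Lambda),
\]
where $Z_\Lambda(\he)$ is the normalizing constant. It is finite by Corollary \ref{part} below, and the empty configuration alone contributes $1$ to it. The kernels have the usual consistency property $\Pi_{\Lambda'}\Pi_\Lambda=\Pi_{\Lambda'}$ for $\Lambda\subset\Lambda'$, because $\hl$ factorizes and $H_{\Lambda'}$ is the sum of $H_\Lambda$ and of terms not involving $\hg_\Lambda$.

A probability measure $\mu$ on $\hG$ is a \emph{Gibbs measure} if it solves the Dobrushin--Lanford--Ruelle (DLR) equation $\mu\Pi_\Lambda=\mu$ for every bounded Borel $\Lambda$. Since $Z_\Lambda\ge1$, the equation $\mu\Pi_\Lambda=\mu$ implies
\begin{equation}\label{dlr}
\int f\,\dd\mu\le\int_{\hG}\int_{\hG_\Lambda}
\bigl(fe^{-H_\Lambda}\bigr)(\hg_\Lambda\cup\he_{\Lambda^c})\,\hl(\dd\hg_\Lambda)\,\mu(\dd\he),
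\qquad f\ge0.
\end{equation}

\subsection{Assumptions on the interaction}

For $k\in\Zd$ let $\Q_k=k+[-\frac12,\frac12)^d$, and abbreviate $\gamma_k=\gamma_{\Q_k}$ and $\hg_k=\hg_{\Q_k}$. Our standing assumptions are those of \cite{CDKP}.
\begin{itemize}
\item[\textbf{(A1)}] For some $R>0$, both $\Phi(x,y)$ and $W_{xy}$ vanish when $|x-y|\ge R$.
\item[\textbf{(A2)}] $\Phi\ge-M$ for some $M\ge0$.
\item[\textbf{(A3)}] There are $P>2$, $A_\Phi>0$ and $B_\Phi\ge0$ such that, for all $k$ and $\gamma$,
\[
\sum_{\{x,y\}\subset\gamma_k}\Phi(x,y)\ge A_\Phi N(\gamma_k)^P-B_\Phi N(\gamma_k).
\]
\item[\textbf{(A4)}] There are $r>0$ and $\mathcal J,C_W\ge0$ such that $W_{xy}(s,t)\ge-\mathcal J(|s|^r+|t|^r+C_W)$ for all $x,y,s,t$.
\item[\textbf{(A5)}] $\int_Se^{A_\chi|s|^q}\chi(\dd s)<\infty$ for some $q>r$ and $A_\chi>0$.
\item[\textbf{(A6)}] $(P-2)(q/r-1)>1$.
\end{itemize}

\subsection{Notations}

Distinct sites $j,k\in\Zd$ are \emph{neighbours} if $\mathrm{dist}(\Q_j,\Q_k)\le R$. In that case $|j-k|\le\rho:=R+\sqrt d$. By (A1), particles interact only within one cube or across neighbouring cubes.

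For a finite set $K\subset\Zd$ of cardinality $|K|$, let $K^+$ consist of the sites of $K$ and all their neighbours, and let $\partial K=K^+\setminus K$. The number $n:=|\{k\}^+|$ does not depend on $k$, and
\[
n\ge3,\qquad |K^+|\le n|K|.
\]
A subscript $K$, as in $\hg_K$, $H_K$ or $\Pi_K$, stands for the region $\bigcup_{k\in K}\Q_k$. A function is \emph{local} if it is measurable and depends only on $\hg_K$ for some finite $K$.

\subsection{Main results}

Fix $\kappa\in(0,A_\Phi)$ and $\vartheta\in(0,A_\chi)$, and set
\[
F(\hg_k)=\kappa N(\gamma_k)^P+\vartheta\sum_{x\in\gamma_k}|\sigma_x|^q.
\]
A configuration is \emph{tempered} if $\sup_ke^{-\alpha|k|}F(\hg_k)<\infty$ for every $\alpha>0$. This property does not depend on $\kappa$ and $\vartheta$. Let $\Gt$ be the set of Gibbs measures carried by tempered configurations. The following are the two main theorems of \cite{CDKP}.

\begin{theorem}[Existence and a priori estimate]\label{existence}
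Let $z>0$.
\begin{enumerate}
\item[(i)] $\Gt\ne\emptyset$.
\item[(ii)] For all $\kappa\in(0,A_\Phi)$ and $\vartheta\in(0,A_\chi)$ there is an explicit constant $\Psi<\infty$ such that
\[
\sup_{k\in\Zd}\int e^{F(\hg_k)}\,\mu(\dd\hg)\le\Psi\qquad\text{for all }\mu\in\Gt.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniqueness}
For every $\mathcal J_0>0$ there is $z_0=z_0(\mathcal J_0)>0$ such that $\Gt$ has exactly one element whenever $\mathcal J\le\mathcal J_0$ and $z\le z_0$.
\end{theorem}

We obtain $\Psi=4e^{az}$ and $z_0=1/(4a)$, with $a$ given by (\ref{a}). The exponential decay of correlations noted in \cite{CDKP} also follows, with explicit constants.

\begin{corollary}\label{decay}
In the setting of Theorem \ref{uniqueness}, let $\mu\in\Gt$. Let $I,I'\subset\Zd$ be finite, and let $f$ and $g$ be bounded measurable functions of $\hg_I$ and $\hg_{I'}$, respectively. Then
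\[
|\mathrm{Cov}_\mu(f,g)|\le32\,|I|\,\|f\|_\infty\|g\|_\infty\,e^{-\mathrm{dist}(I,I')/(2\rho)}.
\]
\end{corollary}

\subsection{Comments}

\textbf{1.} The functional $F$ and the use of $Z_\Lambda\ge1$ come from \cite{CDKP,KPR}, and Proposition \ref{energy} is a many-cube variant of the one-cube energy bound of \cite{CDKP}. Passing to the limit on local events is the standard scheme of \cite[Chapter 4]{Geor}. The possibility of an existence proof along Ruelle's lines is mentioned in the comments of \cite{CDKP}, where the Kirkwood--Salsburg equations are suggested as the corresponding route to uniqueness.

\textbf{2.} No result of these works is used below. Apart from elementary measure theory, we need only weak compactness of bounded sequences in a Hilbert space and Kolmogorov's extension theorem for a countable product of standard Borel spaces.

\section{Exponential moment estimate}\label{sec-moment}

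\subsection{Energy estimates}

Fix $\mathcal J_0\ge\mathcal J$. For finite $K\subset\Zd$ define the weight
\[
G_K(\hg)=\sum_{k\in K}\bigl[F(\hg_k)+bN(\gamma_k)\bigr],\qquad b:=1+\ln n.
\]
The term $bN(\gamma_k)$ makes every non-empty cube weigh at least $b$. This will pay for the number of paths in Section \ref{sec-uniq}.

\begin{proposition}\label{energy}
There are constants $\varepsilon\in(0,1]$ and $C\ge0$, independent of $z$ and of $\mathcal J\le\mathcal J_0$, such that for all finite $K$ and all configurations
\begin{equation}\label{en}
G_K-H_K\le V_K+\varepsilon\,(G_{K^+}-nG_K),
\qquad\text{where}\quad V_K(\hg):=\sum_{x\in\gamma_K}\bigl(C+A_\chi|\sigma_x|^q\bigr).
\end{equation}
\end{proposition}

\begin{corollary}\label{part}
$Z_\Lambda(\he)<\infty$ for every bounded Borel set $\Lambda$ and every $\he\in\hG$.
\end{corollary}

Both statements are proved in Section \ref{sec-aux}. By (\ref{poisson}) and (A5),
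\begin{equation}\label{a}
\int_{\hG_K}e^{V_K}\,\dd\hl=e^{az|K|},\qquad
a:=e^C\int_Se^{A_\chi|s|^q}\chi(\dd s)<\infty.
\end{equation}

\subsection{Volume estimates}

\begin{theorem}\label{moment}
Let $\mu\in\Gt$, or let $\mu=\Pi_L(\cdot\,|\,\emptyset)$ for a finite $L\subset\Zd$. Then for every finite $K\subset\Zd$
\begin{equation}\label{main}
\int e^{G_K}\,\dd\mu\le4e^{az|K|}.
\end{equation}
\end{theorem}

\begin{proof}
Consider the events $E_K=\{G_{K^+}\le nG_K\}$. We first show that, for every finite $K$,
\begin{equation}\label{good}
\int_{E_K}e^{G_K}\,\dd\mu\le e^{az|K|}.
\end{equation}
By (\ref{en}) we have $\mathbf 1_{E_K}e^{G_K-H_K}\le e^{V_K}$. So (\ref{good}) follows from (\ref{dlr}) and (\ref{a}) whenever $\mu\Pi_K=\mu$. This covers $\mu\in\Gt$. If $\mu=\Pi_L(\cdot\,|\,\emptyset)$, put $K'=K\cap L$. Then $\mu\Pi_{K'}=\mu$ and $G_K=G_{K'}$ almost surely, so $E_K\subset E_{K'}$ up to a null set. Hence (\ref{good}) for $K'$ implies (\ref{good}) for $K$.

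Now put
\[
K_0=K,\qquad K_{i+1}=(K_i)^+,\qquad T=1+az|K|.
\]
Take a tempered configuration with $G_K>T$. The set $K_i$ lies in a ball of radius $O(i)$, and $G_{\{k\}}\le(1+b/\kappa)F(\hg_k)$. Therefore $G_{K_i}$ grows more slowly than any exponential in $i$, and the inequality $G_{K_{i+1}}>nG_{K_i}$ cannot hold for all $i$. Let $i\ge0$ be the first index at which it fails. Then $E_{K_i}$ occurs and $G_{K_i}\ge n^iG_K$, whence
\[
G_K\le G_{K_i}-(n^i-1)G_K\le G_{K_i}-(n^i-1)T.
\]
Consequently, every tempered configuration satisfies
\[
e^{G_K}\le e^T+\sum_{i\ge0}e^{-(n^i-1)T}\,\mathbf 1_{E_{K_i}}e^{G_{K_i}}.
\]
In both cases $\mu$ is carried by tempered configurations. Integrating, and using (\ref{good}) and $|K_i|\le n^i|K|$, we get
\[
\int e^{G_K}\,\dd\mu\le e^T+\sum_{i\ge0}e^{azn^i|K|-(n^i-1)T}
=e^{az|K|}\Bigl(e+\sum_{i\ge0}e^{1-n^i}\Bigr).
\]
Since $n^i-1\ge2i$, the last bracket is at most $e+(1-e^{-2})^{-1}<4$.
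\end{proof}

\section{Existence of Gibbs measures}\label{sec-exist}

\begin{proof}[Proof of Theorem \ref{existence}]
(i) Let $L_j=[-j,j]^d\cap\Zd$ and $\mu_j=\Pi_{L_j}(\cdot\,|\,\emptyset)$. Inequality (\ref{en}) gives $-H_K\le V_K+G_{\partial K}$. Hence, if $K\subset L_j$ and $f\ge0$ depends only on $\hg_K$, then (\ref{dlr}) and (\ref{main}) yield
\[
\int f\,\dd\mu_j\le\int e^{G_{\partial K}}\,\dd\mu_j\int_{\hG_K}fe^{V_K}\,\dd\hl
\le4e^{az|\partial K|}\int_{\hG_K}fe^{V_K}\,\dd\hl.
\]
So the projections of these $\mu_j$ onto $\hG_K$ have uniformly bounded densities with respect to the finite measure $\nu_K=e^{V_K}\hl$.

By a diagonal argument, there is a subsequence along which the densities converge weakly in $L^2(\nu_K)$ for each of $K=L_1,L_2,\dots$. The limits define a consistent family of probability measures. By Kolmogorov's theorem they are the projections of a probability measure $\mu$ on $\hG\cong\prod_k\hG_{\Q_k}$. Along the subsequence,
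\begin{equation}\label{conv}
\int f\,\dd\mu_j\to\int f\,\dd\mu\qquad\text{for every bounded local }f.
\end{equation}

Let $\Lambda$ be a bounded Borel set and $f$ a bounded local function. By (A1), $\Pi_\Lambda f$ is also bounded and local. For large $j$, consistency gives $\int\Pi_\Lambda f\,\dd\mu_j=\int f\,\dd\mu_j$. By (\ref{conv}) this identity passes to $\mu$, so $\mu$ is a Gibbs measure.

Finally, apply (\ref{conv}) and (\ref{main}) to the truncations of $F(\hg_k)$. Monotone convergence gives $\int F(\hg_k)\,\dd\mu\le4e^{az}$ for all $k$. Thus $\sum_ke^{-\alpha|k|}F(\hg_k)$ is $\mu$-integrable for each rational $\alpha>0$, and $\mu\in\Gt$.

(ii) Take $K=\{k\}$ in (\ref{main}) and note that $F(\hg_k)\le G_{\{k\}}(\hg)$.
\end{proof}

\section{Uniqueness of Gibbs measures}\label{sec-uniq}

Throughout this section $\mathcal J\le\mathcal J_0$ and $z\le z_0:=1/(4a)$, where $a$ is computed with, say, $\kappa=A_\Phi/2$ and $\vartheta=A_\chi/2$.

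\subsection{Clusters of occupied cubes}

Let $\mu,\mu'\in\Gt$, and let $(\hg,\hg')$ have the law $\mathbb P=\mu\otimes\mu'$. Call a site $k$ \emph{occupied} if $\gamma_k\cup\gamma_k'\ne\emptyset$, and \emph{vacant} otherwise.

Fix a finite set $I\subset\Zd$. An \emph{open path} of length $\ell\ge0$ is a sequence of distinct sites $k_0,\dots,k_\ell$ such that $k_0\in I$, consecutive sites are neighbours, and $k_1,\dots,k_\ell$ are occupied. Let $\mathcal C\supset I$ be the set of endpoints of open paths.

\begin{lemma}\label{paths}
An open path of length $\ell$ exists with probability at most $16|I|e^{-\ell/2}$. In particular, $\mathcal C$ is almost surely finite.
\end{lemma}

\begin{proof}
If all sites of $K=\{k_1,\dots,k_\ell\}$ are occupied, then $G_K(\hg)+G_K(\hg')\ge b\ell$. By Markov's inequality, independence and (\ref{main}), this has probability at most
\[
16e^{(2az-b)\ell}\le16\,n^{-\ell}e^{-\ell/2}.
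\]
There are at most $|I|n^\ell$ candidate paths, which proves the bound. If $\mathcal C$ is infinite, there are open paths of every length.
\end{proof}

The next lemma is the exchange argument of \cite{vdB}, with a vacant layer as the separating set.

\begin{lemma}\label{swap}
Let $K\supset I$ be finite. Let $f$ be a bounded measurable function of $\hg_I$, and $h$ a bounded measurable function of the parts of $\hg$ and $\hg'$ outside the cubes of $K$. Then
\[
\mathbb E\bigl[(f(\hg)-f(\hg'))\,h\,\mathbf 1_{\{\mathcal C=K\}}\bigr]=0.
\]
\end{lemma}

\begin{proof}
We have $\mathcal C=K$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] every site of $K$ is the endpoint of an open path contained in $K$;
\item[(b)] every site of $\partial K$ is vacant.
\end{itemize}
Condition on both configurations outside the cubes of $K$. This determines $h$ and whether (b) holds. If (b) holds, then by the DLR equation and (A1), $\hg_K$ and $\hg_K'$ are conditionally independent with the same law $\Pi_K(\cdot\,|\,\emptyset)$. Exchanging them preserves (a) and changes the sign of $f(\hg)-f(\hg')$. So the conditional expectation vanishes.
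\end{proof}

\subsection{Proof of the uniqueness}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Let $f$ be a bounded local function, depending on $\hg_I$. Since $\mathcal C$ is almost surely finite, summing Lemma \ref{swap} with $h=1$ over all finite $K\supset I$ gives $\int f\,\dd\mu=\int f\,\dd\mu'$. Hence $\mu=\mu'$. By Theorem \ref{existence}, $\Gt$ is not empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
Take $\mu'=\mu$ and $h=g(\hg)-g(\hg')$, so that
\[
2\,\mathrm{Cov}_\mu(f,g)=\mathbb E\bigl[(f(\hg)-f(\hg'))\,h\bigr].
\]
By Lemma \ref{swap}, the events $\{\mathcal C=K\}$ with $K\cap I'=\emptyset$ contribute nothing. Therefore
\[
|\mathrm{Cov}_\mu(f,g)|\le2\|f\|_\infty\|g\|_\infty\,\mathbb P(\mathcal C\cap I'\ne\emptyset).
\]
If $\mathcal C$ meets $I'$, there is an open path of length $\lceil\mathrm{dist}(I,I')/\rho\rceil$, and Lemma \ref{paths} applies.
\end{proof}

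\section{Proofs of auxiliary results}\label{sec-aux}

\begin{proof}[Proof of Proposition \ref{energy}]
Choose $\varepsilon\in(0,1/n]$ with $(1+n\varepsilon)\kappa\le A_\Phi$ and $(1+n\varepsilon)\vartheta\le A_\chi$. Then
\begin{equation}\label{one}
(1+n\varepsilon)G_K\le A_\Phi\sum_{k\in K}N(\gamma_k)^P
+\sum_{x\in\gamma_K}\bigl(2b+A_\chi|\sigma_x|^q\bigr).
\end{equation}

Fix $k$. Let $\zeta$ be the set of particles in the $n$ cubes of $\{k\}^+$, and put $N=N(\zeta)$ and $t=G_{\{k\}^+}$. By the definition of $G$ and H\"older's inequality,
\[
N\le n(t/\kappa)^{1/P},\qquad
\sum_{x\in\zeta}|\sigma_x|^r\le N^{1-r/q}(t/\vartheta)^{r/q}.
\]
It follows that
\begin{align*}
D_k&:=B_\Phi N+\sum_{\{x,y\}\subset\zeta}\bigl[M+\mathcal J_0(|\sigma_x|^r+|\sigma_y|^r+C_W)\bigr]\\
&\le(B_\Phi+M+\mathcal J_0C_W)N^2+\mathcal J_0N\sum_{x\in\zeta}|\sigma_x|^r
\ \le\ c_1t^{2/P}+c_2t^{\theta},
\end{align*}
where
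\[
\theta=\frac{2-r/q}{P}+\frac rq,\qquad
c_1=\frac{(B_\Phi+M+\mathcal J_0C_W)n^2}{\kappa^{2/P}},\qquad
c_2=\frac{\mathcal J_0n^2}{\kappa^{(2-r/q)/P}\vartheta^{r/q}}.
\]
We have $2/P<1$, and (A6) is precisely the inequality $\theta<1$. Hence
\[
D_k\le\frac\varepsilon n\,G_{\{k\}^+}+C',\qquad
C':=\sup_{u\ge0}\Bigl(c_1u^{2/P}+c_2u^\theta-\frac\varepsilon n\,u\Bigr)<\infty.
\]

By (A1), every pair contributing to $H_K$ lies in the cubes of $\{k\}^+$ for some $k\in K$ with $\gamma_k\ne\emptyset$. Use (A3) for the $\Phi$-terms inside each cube of $K$, and (A2) and (A4) for all remaining terms. This gives
\begin{equation}\label{two}
-H_K\le\sum_{k\in K:\ \gamma_k\ne\emptyset}\bigl[D_k-A_\Phi N(\gamma_k)^P\bigr]
\le\varepsilon G_{K^+}+C'N(\gamma_K)-A_\Phi\sum_{k\in K}N(\gamma_k)^P,
\end{equation}
because each site of $K^+$ belongs to at most $n$ of the sets $\{k\}^+$. Adding (\ref{one}) and (\ref{two}) proves (\ref{en}) with $C=C'+2b$.
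\end{proof}

\begin{proof}[Proof of Corollary \ref{part}]
Choose a finite $K$ whose cubes cover $\Lambda$, and let $\hg\in\hG_\Lambda$. Then $G_{K^+}(\hg)=G_K(\hg)$, so (\ref{en}) gives
\[
-H_\Lambda(\hg)\le V_K(\hg)-G_K(\hg)\le\sum_{x\in\gamma}\bigl(C+(A_\chi-\vartheta)|\sigma_x|^q\bigr).
\]
Only finitely many particles of $\he_{\Lambda^c}$ lie within distance $R$ of $\Lambda$. By (A2), (A4) and $r<q$, their interaction with $\hg$ is at least $-\sum_{x\in\gamma}(c+\vartheta|\sigma_x|^q)$ for some finite $c=c(\Lambda,\he)$. Now (\ref{poisson}) and (A5) show that $Z_\Lambda(\he)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP} S. Baguley, A. G\"obel, M. Pappik, Uniqueness of locally stable Gibbs point processes via spatial birth-death dynamics, arXiv:2407.01321.

\bibitem{vdB} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, Comm. Math. Phys. 152 (1993) 161--166.

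\bibitem{vdBS} J. van den Berg, J. E. Steif, Percolation and the hard-core lattice gas model, Stochastic Process. Appl. 49 (1994) 179--197.

\bibitem{BL} S. Betsch, G. Last, On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential, arXiv:2108.06303.

\bibitem{CDKP} D. Conache, A. Daletskii, Yu. Kondratiev, T. Pasurek, Gibbs measures on marked configuration spaces: existence and uniqueness, arXiv:1503.06349. Journal version: Gibbs states of continuum particle systems with unbounded spins: existence and uniqueness, J. Math. Phys. 59 (2018) 013507.

\bibitem{CKKP} D. Conache, Yu. Kondratiev, Yu. Kozitsky, T. Pasurek, Gibbs fields: uniqueness and decay of correlations. Revisiting Dobrushin and Pechersky, arXiv:1501.00673.

\bibitem{Der} D. Dereudre, Introduction to the theory of Gibbs point processes, arXiv:1701.08105.

\bibitem{DoP} R. L. Dobrushin, E. A. Pechersky, A criterion of the uniqueness of Gibbsian fields in the non-compact case, Lecture Notes in Math. 1021, Springer, 1983, 97--110.

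\bibitem{Geor} H.-O. Georgii, Gibbs Measures and Phase Transitions, de Gruyter, 1988.

\bibitem{HTH} C. Hofer-Temmel, P. Houdebert, Disagreement percolation for Gibbs ball models, arXiv:1709.04286.

\bibitem{KPR} Yu. Kondratiev, T. Pasurek, M. R\"ockner, Gibbs measures of continuous systems: an analytic approach, Rev. Math. Phys. 24 (2012) 1250026.

\bibitem{LP} J. L. Lebowitz, E. Presutti, Statistical mechanics of systems of unbounded spins, Comm. Math. Phys. 50 (1976) 195--218.

\bibitem{PV} C. Panagiotis, W. Veitch, Regularity of Gibbs measures for unbounded spin systems on general graphs, arXiv:2603.26319.

\bibitem{RZ} S. Roelly, A. Zass, Marked Gibbs point processes with unbounded interaction: an existence result, arXiv:1911.12800.

\bibitem{Ru70} D. Ruelle, Superstable interactions in classical statistical mechanics, Comm. Math. Phys. 18 (1970) 127--159.

\bibitem{Zass} A. Zass, Gibbs point processes on path space: existence, cluster expansion and uniqueness, arXiv:2106.14000.

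\end{thebibliography}

\end{document}
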